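# A short proof of the Berndt–Tamaru theorem on cohomogeneity one actions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Berndt and Tamaru proved that a cohomogeneity one action on an irreducible symmetric space of noncompact type gives one of two standard types of foliation, has a totally geodesic singular orbit, or comes from a canonical extension or a nilpotent construction. We give a short proof of the whole theorem, including the classification of the foliations, from textbook Lie theory. The main tool is an elementary trace identity. Irreducibility is not needed.

## 1. The theorem

### Notation

Let $M=G/K$ be a symmetric space of noncompact type and rank $r$. Here $G=I^0(M)$, viewed as a closed subgroup of $GL(\mathfrak g)$, and $K$ is the stabilizer of a point $o$. Let $\mathfrak g=\mathfrak k\oplus\mathfrak p$ be the Cartan decomposition, with involution $\theta$. Put $X^*=-\theta X$ and $\langle X,Y\rangle=B(X,Y^*)$, where $B$ is the Killing form, scaled on each simple ideal to give the metric on $\mathfrak p=T_oM$. Then $\operatorname{ad}X^*$ is the transpose of $\operatorname{ad}X$. We write $\ominus$ for orthogonal complement.

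Fix an Iwasawa decomposition $\mathfrak g=\mathfrak k\oplus\mathfrak a\oplus\mathfrak n$, with restricted root spaces $\mathfrak g_\alpha$, simple roots $\Lambda=\{\alpha_1,\dots,\alpha_r\}$, and $\mathfrak g_0=\mathfrak k_0\oplus\mathfrak a$. The vector in $\mathfrak a$ dual to $\alpha$ is $\alpha^\sharp$.

For $\Phi\subsetneq\Lambda$, let $Z_\Phi\in\mathfrak a$ be the vector on which the roots in $\Phi$ vanish and the other simple roots equal $1$. Let $\mathfrak l_\Phi$ and $\mathfrak n^k_\Phi$ be the eigenspaces of $\operatorname{ad}Z_\Phi$ for the eigenvalues $0$ and $k\ge1$. Put
$$\mathfrak n_\Phi=\bigoplus_{k\ge1}\mathfrak n_\Phi^k,\qquad \mathfrak q_\Phi=\mathfrak l_\Phi\oplus\mathfrak n_\Phi,\qquad \mathfrak a_\Phi=\bigcap_{\alpha\in\Phi}\ker\alpha .$$
The parabolic subgroup $Q_\Phi=L_\Phi N_\Phi=M_\Phi A_\Phi N_\Phi$ is transitive on $M$. Its isotropy group $K_\Phi=K\cap Q_\Phi$ lies in $L_\Phi$, the centralizer of $\mathfrak a_\Phi$.

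Put $F_\Phi=L_\Phi\cdot o$, and let $B_\Phi=M_\Phi\cdot o$ be the boundary component. The horospherical decomposition gives a $Q_\Phi$-equivariant submersion $\pi:M\to B_\Phi$ whose fibres are the $A_\Phi N_\Phi$-orbits. Here $Q_\Phi$ acts on $B_\Phi$ through $M_\Phi$.

The theorem involves four kinds of connected subgroups of $G$.

* For a line $\ell\subset\mathfrak a$, the group $H_\ell$ has Lie algebra $\mathfrak h_\ell=(\mathfrak a\ominus\ell)\oplus\mathfrak n$.
* For a line $\ell\subset\mathfrak g_{\alpha_i}$, the group $H_i$ has Lie algebra $\mathfrak h_i=\mathfrak a\oplus(\mathfrak n\ominus\ell)$. Up to conjugacy it does not depend on $\ell$, by Lemma 3 below.
* The *canonical extension* of a connected group $H_\Phi\subset I^0(B_\Phi)$ has Lie algebra $\mathfrak h_\Phi\oplus\mathfrak a_\Phi\oplus\mathfrak n_\Phi$. Its orbits are the preimages under $\pi$ of the $H_\Phi$-orbits.
* For a subspace $\mathfrak v\subset\mathfrak n_\Phi^1$ with $\dim\mathfrak v\ge2$, the group $H_{\Phi,\mathfrak v}$ has Lie algebra $N_{\mathfrak l_\Phi}(\mathfrak n_\Phi\ominus\mathfrak v)\oplus(\mathfrak n_\Phi\ominus\mathfrak v)$. It is a *nilpotent construction* if $N^0_{L_\Phi}(\mathfrak n_\Phi\ominus\mathfrak v)$ is transitive on $F_\Phi$ and $N^0_{K_\Phi}(\mathfrak v)$ is transitive on the unit sphere of $\mathfrak v$. Here $N^0$ denotes the identity component of a normalizer.

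An action has *cohomogeneity one* if it has a hypersurface orbit. Orbits of codimension at least two are then called *singular*.

**Theorem** (Berndt–Tamaru [BT13, Theorem 1.1]). *Let $H\subset G$ be a connected Lie subgroup acting on $M$ with cohomogeneity one. After conjugating $H$ in $G$, either (1) or (2) holds.*

1. *The orbits form a Riemannian foliation, and one of the following holds.*
   * *(i) $H$ has the same orbits as some $H_\ell$, and all orbits are congruent.*
   * *(ii) $H$ has the same orbits as some $H_i$, and exactly one orbit is minimal.*
2. *There is exactly one singular orbit, and one of the following holds.*
   * *(i) $H$ lies in a maximal proper connected subgroup $L\subset G$ which is reductive and has the same orbits as $H$. The singular orbit is totally geodesic.*
   * *(ii) $H$ lies in a maximal proper parabolic subgroup $Q_\Phi$. It has the same orbits as either (a) the canonical extension of a cohomogeneity one action on $B_\Phi$ with a singular orbit, or (b) a nilpotent construction $H_{\Phi,\mathfrak v}$.*

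### Earlier proofs

Part (2) is proved in [BT13]. That proof starts from Mostow's theorem on maximal subgroups [Mo] and the theorem that reductive algebraic subalgebras are stable under a Cartan involution. The parabolic case then takes seven lemmas and propositions [BT13, 5.1–5.7]. These use Schur's lemma, an elimination with iterated brackets, and an auxiliary solvable subgroup. Uniqueness of the singular orbit goes back to Berndt and Brück [BB].

Part (1) is quoted in [BT13] from the separate paper [BT03]. It also follows from the classification of hyperpolar homogeneous foliations by Berndt, Díaz-Ramos and Tamaru [BDT]. The theorem is stated in [BT13] for irreducible $M$, but [BT13] and [BDT] together cover the reducible case.

Díaz-Ramos, Domínguez-Vázquez and Otero [DDO] refined the theorem, and Sanmartín-López and Solonenko [SS] completed the explicit classification. Both works take the theorem as their starting point. Spaces of mixed type are treated in [OST]. I know of no other proof of the full theorem.

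### What is new

The contribution of this paper is the proof. One trace identity, Lemma 2, does three jobs.

* It gives the alternative "reductive or parabolic" directly at a singular point, so neither of the two structure theorems above is needed.
* In the parabolic case it shows that $\mathfrak h$ is graded. The normal space of the singular orbit is irreducible, so it lies in a single degree. This replaces [BT13, 5.1–5.5].
* It gives the same kind of grading in the foliation case, after which that classification takes a few lines.

We use no earlier result on cohomogeneity one actions. Besides the structure theory recalled above, we use the following textbook facts [BCO, HN, Kn]:

* the slice theorem;
* Lie's theorem and the Levi and Jordan decompositions;
* a compact subgroup of $G$ fixes a point of $M$;
* a connected Lie group has a maximal compact subgroup containing a conjugate of every compact subgroup;
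* the closure of a connected Lie subgroup $H$ is $HC$ for some compact group $C$ (Malcev). This is needed only if $H$ is not assumed closed.

Several ideas are borrowed. The vector $\mu$ in Lemma 2 is the moment map of geometric invariant theory on a Grassmannian, and the lemma is a case of a familiar computation with stabilizers (compare [Ne, BL]). The use of the slice representation, of the element $T+Z$ in Section 3, and of the fact that $\mathfrak n^1_\Phi$ generates $\mathfrak n_\Phi$ comes from [BT13]. Passing to a subgroup of a minimal parabolic is the strategy of [BT03]. The fixed point argument in Section 4 is the real form of Borel's, due to Mostow [Mo] and Vinberg [Vi].

## 2. Three lemmas

Orbits of Lie groups of isometries are homogeneous, hence complete. This gives:

> **(O)** An orbit that is open in a connected invariant submanifold is that whole submanifold.

**Lemma 1.** *Let $U\subset V$ be connected Lie subgroups of $G$, with $V$ not transitive on $M$. Any hypersurface orbit $W$ of $U$ is an orbit of $V$. If $W$ is closed, then $U$ and $V$ have the same orbits.*

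*Proof.* By (O), the $V$-orbit containing $W$ is not open in $M$. So it is a hypersurface, and it equals $W$ by (O) again.

The normal vectors to $W$ of a given length form a covering of $W$ with one or two sheets. The orbits of $U$ and of $V$ in this covering are open and connected, so they are its components. Thus $U$ and $V$ have the same orbits in the normal bundle $\nu W$. If $W$ is closed, the equivariant map $\exp:\nu W\to M$ is onto. ∎

We may now assume that **$H$ is closed**, so that it acts properly and its orbits are closed. Indeed, write $\overline H=HC$ with $C$ compact. The groups $H$ and $\overline H$ have the same orbit through a fixed point of $C$, so $\overline H$ is not transitive. By Lemma 1, a hypersurface orbit of $H$ is an orbit of $\overline H$. It is therefore closed, and the two groups have the same orbits.

**Lemma 2 (trace identity).** *Let $\mathfrak u\subset\mathfrak g$ be a subalgebra and $P$ the orthogonal projection onto it. Define $\mu\in\mathfrak g$ by*
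$$\langle\mu,Y\rangle=\operatorname{tr}(P\operatorname{ad}Y)\qquad(Y\in\mathfrak g).$$
*Then $\mu\in\mathfrak p$, and $\mu$ is fixed by every element of $K$ that normalizes $\mathfrak u$. If $X=T+Z\in\mathfrak u$ with $T\in\mathfrak k$ and $Z\in\mathfrak p$, then*
$$\langle[\mu,X],X\rangle=2\langle\mu,[T,Z]\rangle\ge0,$$
*and this number is zero exactly when $Z$ normalizes $\mathfrak u$. In particular, $Z$ normalizes $\mathfrak u$ in each of the three cases*
$$\mu=0,\qquad Z=\mu,\qquad [T,Z]=0.$$

*Proof.* The map $P$ is symmetric and $\operatorname{ad}Y$ is skew for $Y\in\mathfrak k$, so $\mu\perp\mathfrak k$. An element of $K$ that normalizes $\mathfrak u$ commutes with $P$, so it fixes $\mu$.

With respect to $\mathfrak g=\mathfrak u\oplus\mathfrak u^\perp$, write
$$\operatorname{ad}X=\begin{pmatrix}a&b\\0&c\end{pmatrix},\qquad \operatorname{ad}X^*=\begin{pmatrix}a^t&0\\b^t&c^t\end{pmatrix}.$$
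Then
$$\langle[\mu,X],X\rangle=\langle\mu,[X,X^*]\rangle=\operatorname{tr}(aa^t+bb^t-a^ta)=\operatorname{tr}(bb^t).$$
This is nonnegative, and it vanishes exactly when $X^*$ normalizes $\mathfrak u$. Finally, $X^*=2Z-X$ and $[X,X^*]=2[T,Z]$. ∎

The last lemma is standard. We include its short proof.

**Lemma 3.** *The space $\mathfrak n_\Phi^1$ generates $\mathfrak n_\Phi$. In particular, the simple root spaces generate $\mathfrak n$. The centralizer $K_0$ of $\mathfrak a$ in $K$ is transitive on the lines in each root space.*

*Proof.* Let $0\ne X\in\mathfrak g_\alpha$ and $Y\in\mathfrak g_\beta$. Since $[X,X^*]=|X|^2\alpha^\sharp$, we have
$$|[X^*,Y]|^2-|[X,Y]|^2=\langle\alpha,\beta\rangle|X|^2|Y|^2.$$
If $\langle\alpha,\beta\rangle>0$, then $\operatorname{ad}X^*$ is therefore injective on $\mathfrak g_\beta$. Transposing gives $\mathfrak g_\beta=[X,\mathfrak g_{\beta-\alpha}]$.

Every positive root has positive inner product with some simple root. By induction on height, the simple root spaces generate $\mathfrak n$. If $\mathfrak u$ is the subalgebra generated by $\mathfrak n^1_\Phi$, then $\mathfrak l_\Phi+\mathfrak u$ is a subalgebra containing all simple root spaces. Hence $\mathfrak u=\mathfrak n_\Phi$.

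Taking $\beta=\alpha$ gives $\mathfrak g_\alpha=[\mathfrak k_0,X]+\mathbb RX$. So all $K_0$-orbits in the projective space of $\mathfrak g_\alpha$ are open, and there is only one. ∎

## 3. Actions with a singular orbit

Let $W$ be a singular orbit and $x\in W$. By the slice theorem, the compact isotropy group $H_x$ has a hypersurface orbit in $\nu_xW$. Since $\dim\nu_xW\ge2$, its identity component is transitive on the unit sphere. Hence:

> **(S)** The $H_x$-module $\nu_xW\cong T_xM/T_xW$ is irreducible, and every vector in $T_xM$ fixed by $H_x$ is tangent to $W$.

### Step 1. The singular orbit is unique

Fix a maximal compact subgroup $C\subset H$ and a point $p$ fixed by $C$. We show that every singular orbit $W$ contains $p$.

Choose $x\in W$ with $H_x\subset C$. The fixed set $F$ of $H_x$ is a connected totally geodesic submanifold containing $x$ and $p$. By (S), each vector in $T_xF$ is the value at $x$ of a Killing field in $\mathfrak h$. By averaging, this field can be taken $H_x$-invariant. So the centralizer of $H_x$ in $H$, which preserves $F$, has an open orbit in $F$ through $x$. By (O), $p\in F\subset W$.

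### Step 2. Reductive or parabolic

Conjugate $H$ so that $o\in W$. Choose a maximal proper subalgebra $\mathfrak l\supset\mathfrak h$ of $\mathfrak g$, with connected group $L$. Let $\mu$ be the vector that Lemma 2 assigns to $\mathfrak l$.

*Suppose $\mu=0$.* By Lemma 2, the $\mathfrak p$-component of every element of $\mathfrak l$ normalizes $\mathfrak l$. By maximality, $\mathfrak l$ is its own normalizer or an ideal of $\mathfrak g$. In either case it is $\theta$-stable.

Thus $L$ is reductive, and $L\cdot o$ is totally geodesic with tangent space $\mathfrak l\cap\mathfrak p$. Since $\mathfrak p$ generates $\mathfrak g$, the group $L$ is not transitive. By Lemma 1, it has the same orbits as $H$. This is (2)(i).

*Suppose $\mu\ne0$.* The group $H_o\subset L\cap K$ fixes $\mu$. By (S), there is $T\in\mathfrak k$ with $T+\mu\in\mathfrak h\subset\mathfrak l$. By Lemma 2, the symmetric operator $\operatorname{ad}\mu$ preserves $\mathfrak l$ and is positive semidefinite on it. So $\mathfrak l$ lies in the sum of the eigenspaces of $\operatorname{ad}\mu$ with nonnegative eigenvalue.

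Conjugate by $K$ so that $\mu$ lies in the closed positive Weyl chamber. That sum is then $\mathfrak q_\Phi$, where $\Phi=\{\alpha\in\Lambda:\alpha(\mu)=0\}\ne\Lambda$. By maximality, $\mathfrak l=\mathfrak q_\Phi$ and $|\Phi|=r-1$.

### Step 3. The parabolic case

Now $H\subset Q_\Phi$ and $\mathfrak a_\Phi=\mathbb RZ$, where $Z=Z_\Phi$. The group $H_o\subset K_\Phi$ fixes $Z$. By (S), there is $T\in\mathfrak k$ with $T+Z\in\mathfrak h$. Since $T\in\mathfrak k\cap\mathfrak q_\Phi=\mathfrak k_\Phi$, we have $[T,Z]=0$.

By Lemma 2, $Z$ normalizes $\mathfrak h$. Therefore
$$\mathfrak h=\bigoplus_{k\ge0}\mathfrak h^k,\qquad \mathfrak h^0=\mathfrak h\cap\mathfrak l_\Phi,\qquad \mathfrak h^k=\mathfrak h\cap\mathfrak n^k_\Phi\quad(k\ge1).$$
This gives isomorphisms of $H_o$-modules
$$\nu_oW\;\cong\;\mathfrak q_\Phi/(\mathfrak k_\Phi+\mathfrak h)\;\cong\;\mathfrak l_\Phi/(\mathfrak k_\Phi+\mathfrak h^0)\;\oplus\;\bigoplus_{k\ge1}(\mathfrak n^k_\Phi\ominus\mathfrak h^k).$$
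By (S), exactly one summand on the right is nonzero. Put $\mathfrak v=\mathfrak n_\Phi^1\ominus\mathfrak h^1$.

*Suppose $\mathfrak v=0$.* Then $\mathfrak n_\Phi\subset\mathfrak h$ by Lemma 3. Let $H'$ be the connected group of the subalgebra $\mathfrak h+\mathbb RZ=\mathfrak h+\mathbb RT$. Its orbit through $o$ has tangent space $T_oW$, so $H'$ has the same orbits as $H$ by Lemma 1.

Since $A_\Phi N_\Phi\subset H'\subset Q_\Phi$, these orbits are the preimages under $\pi$ of the orbits of the image $H_\Phi$ of $H'$ in $I^0(B_\Phi)$. Taking preimages preserves codimension, so $H_\Phi$ has cohomogeneity one and a singular orbit. Its orbits are closed, so it may be replaced by its closure. This is (2)(ii)(a).

*Suppose $\mathfrak v\ne0$.* Then all other summands vanish, so
$$\mathfrak v\cong\nu_oW,\qquad \mathfrak h=\mathfrak h^0\oplus(\mathfrak n_\Phi\ominus\mathfrak v),\qquad \mathfrak k_\Phi+\mathfrak h^0=\mathfrak l_\Phi .$$
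By the first relation, $\dim\mathfrak v\ge2$, and the compact group $H_o^0\subset N^0_{K_\Phi}(\mathfrak v)$ has a hypersurface orbit in $\mathfrak v$. So it is transitive on the unit sphere. By the second, $\mathfrak h^0$ normalizes $\mathfrak h\cap\mathfrak n_\Phi=\mathfrak n_\Phi\ominus\mathfrak v$, so $H\subset H_{\Phi,\mathfrak v}$. By the third and (O), $N^0_{L_\Phi}(\mathfrak n_\Phi\ominus\mathfrak v)$ is transitive on $F_\Phi$.

Thus $H_{\Phi,\mathfrak v}$ is a nilpotent construction. Its orbit through $o$ has codimension $\dim\mathfrak v$, so it has the same orbits as $H$ by Lemma 1. This is (2)(ii)(b).

## 4. Actions without a singular orbit

Now all orbits of $H$ are closed hypersurfaces, so they form a Riemannian foliation.

### Step 1. Reduction to the minimal parabolic

*After conjugation, $H$ has the same orbits as a connected group $S$ with $\mathfrak s\subset\mathfrak q_\emptyset=\mathfrak k_0\oplus\mathfrak a\oplus\mathfrak n$.*

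A Levi subgroup of $H$ is linear, so it has an Iwasawa decomposition $A'N'K'$ with $K'$ compact. Let $S$ be the product of $A'N'$ and the radical of $H$. Then $S$ is connected and solvable, and $H=SK'$. The groups $S$ and $H$ have the same orbit through a fixed point of $K'$. By Lemma 1, all their orbits agree.

By Lie's theorem, $S$ preserves a full flag in $\mathfrak g\otimes\mathbb C$. Let $R\supset S$ be the identity component of the stabilizer of this flag in $G$. It is closed and solvable. The elements $X\in\mathfrak r$ for which $\operatorname{ad}X$ has only real eigenvalues form an ideal $\mathfrak d\supset[\mathfrak r,\mathfrak r]$. Let $D$ be its connected group, and let $C$ be a maximal compact subgroup of $R$.

We claim that $R=DC$. For $X\in\mathfrak r$, let $X_e$ be the elliptic part in its real Jordan decomposition. Since $\operatorname{ad}X_e$ is a polynomial in $\operatorname{ad}X$, we have $X_e\in\mathfrak r$ and $X-X_e\in\mathfrak d$. The group $\exp\mathbb RX_e$ has compact closure, so $X_e$ is $R$-conjugate into $\mathfrak c$. As $R$ acts trivially on $\mathfrak r/\mathfrak d$, we get $\mathfrak r=\mathfrak d+\mathfrak c$, which proves the claim.

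Next, $D$ normalizes a conjugate of $\mathfrak a\oplus\mathfrak n$. These conjugates form a single $K$-orbit, hence a compact subset of the projective space of $\bigwedge^{\dim M}\mathfrak g$. For $X\in\mathfrak d$ the eigenvalues are real, so every trajectory of $\exp tX$ in this projective space converges to a fixed point as $t\to\infty$. Choose a chain of subalgebras from $0$ to $\mathfrak d$, each an ideal of codimension one in the next. The conjugates fixed by one member form a compact set invariant under the next. By induction, all these sets are nonempty.

After conjugation, $\mathfrak d$ therefore lies in the normalizer of $\mathfrak a\oplus\mathfrak n$, which is $\mathfrak q_\emptyset$. An element of $\mathfrak q_\emptyset$ with only real eigenvalues has no $\mathfrak k_0$-component, so $D\subset AN$.

If $D=AN$, then $\mathfrak s$ normalizes $\mathfrak a\oplus\mathfrak n$, and so $\mathfrak s\subset\mathfrak q_\emptyset$. Otherwise $R\cdot p=D\cdot p\ne M$ for a fixed point $p$ of $C$. Lemma 1, applied to $S\subset R$ and then to $D\subset R$, shows that these three groups have the same orbits. In this case we replace $S$ by $D$.

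### Step 2. Classification

*Suppose the projection $\mathfrak s\to\mathfrak a$ is not onto.* Then $\mathfrak s\subset\mathfrak k_0\oplus\mathfrak h_\ell$ for some line $\ell\subset\mathfrak a$. The connected group of this subalgebra is not transitive and contains both $S$ and $H_\ell$. Applying Lemma 1 twice shows that $S$ and $H_\ell$ have the same orbits.

*Suppose the projection is onto.* Choose $Z\in\mathfrak a$ on which the positive roots take distinct positive values. Then $\mathfrak s$ contains an element $T+Z+Y$ with $T\in\mathfrak k_0$ and $Y\in\mathfrak n$.

We can remove $Y$ by conjugating with $N$, which does not change the projection to $\mathfrak a$. Indeed, on each positive root space $\operatorname{ad}(T+Z)$ is a skew map plus a positive scalar, so it is invertible. Let $Y_k$ be the component of $Y$ of lowest height $k$, and choose $U$ of height $k$ with $[T+Z,U]=Y_k$. Applying $e^{\operatorname{ad}U}$ replaces $Y$ by terms of height greater than $k$. After finitely many steps, $Y=0$.

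Now $T+Z\in\mathfrak s$ and $[T,Z]=0$. By Lemma 2, $Z$ normalizes $\mathfrak s$, so
$$\mathfrak s=(\mathfrak s\cap\mathfrak g_0)\oplus\bigoplus_{\alpha>0}(\mathfrak s\cap\mathfrak g_\alpha).$$
The first summand projects onto $\mathfrak a$, and $S\cdot o$ is a hypersurface. Hence $\mathfrak s\cap\mathfrak n=\mathfrak n\ominus\ell$ for a line $\ell$ in a single root space. By Lemma 3, the root is a simple root $\alpha_i$.

The displayed decomposition also shows that $\mathfrak s+\mathfrak a$ is a subalgebra. It contains $\mathfrak s$ and $\mathfrak h_i$. It lies in $\mathfrak s+\mathfrak k_0$, so its connected group is not transitive. Applying Lemma 1 twice shows that $S$ and $H_i$ have the same orbits.

### Step 3. Geometry of the leaves

The group $H_\ell$ is normal in the transitive group $AN$, so its orbits are all congruent. This completes (1)(i).

For $H_i$, identify $M$ with $AN$. The induced left-invariant metric $(\cdot,\cdot)$ is the orthogonal sum of $\langle\cdot,\cdot\rangle$ on $\mathfrak a$ and $\frac12\langle\cdot,\cdot\rangle$ on $\mathfrak n$. Put $\alpha=\alpha_i$, and choose $E\in\ell$ with $(E,E)=1$.

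Since $AN=H_i\exp(\mathbb RE)$, every orbit has the form $H_i\exp(tE)$. Left translation by $\exp(-tE)$ carries this orbit to the subgroup with Lie algebra
$$e^{-t\operatorname{ad}E}\mathfrak h_i=\{X+t\alpha(X)E:X\in\mathfrak a\}\oplus(\mathfrak n\ominus\ell).$$
A normal vector to this subalgebra is $\xi=E-t\alpha^\sharp$. If $(e_j)$ is an orthonormal basis of the subalgebra, the Koszul formula gives
$$\sum_j(\nabla_{e_j}e_j,\xi)=\sum_j([\xi,e_j],e_j)=\operatorname{tr}\big(\operatorname{ad}\xi|_{\mathfrak a\oplus\mathfrak n}\big)=-t\sum_{\beta>0}\langle\alpha,\beta\rangle\dim\mathfrak g_\beta .$$
The last sum is positive, because the reflection in $\alpha$ permutes the positive roots other than $\alpha$ and $2\alpha$ and preserves multiplicities. So the orbit is minimal exactly when $t=0$. This completes (1)(ii) and the proof of the theorem. ∎

## References

[BB] J. Berndt, M. Brück, *Cohomogeneity one actions on hyperbolic spaces*, J. Reine Angew. Math. 541 (2001), 209–235.

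[BCO] J. Berndt, S. Console, C. Olmos, *Submanifolds and Holonomy*, 2nd ed., CRC Press, 2016.

[BDT] J. Berndt, J. C. Díaz-Ramos, H. Tamaru, *Hyperpolar homogeneous foliations on symmetric spaces of noncompact type*, J. Differential Geom. 86 (2010), 191–235.

[BT03] J. Berndt, H. Tamaru, *Homogeneous codimension one foliations on noncompact symmetric spaces*, J. Differential Geom. 63 (2003), 1–40.

[BT13] J. Berndt, H. Tamaru, *Cohomogeneity one actions on symmetric spaces of noncompact type*, J. Reine Angew. Math. 683 (2013), 129–159. Numbering as in arXiv:1006.1980.

[BL] C. Böhm, R. A. Lafuente, *Real geometric invariant theory*, arXiv:1701.00643.

[DDO] J. C. Díaz-Ramos, M. Domínguez-Vázquez, T. Otero, *Cohomogeneity one actions on symmetric spaces of noncompact type and higher rank*, arXiv:2202.05138.

[HN] J. Hilgert, K.-H. Neeb, *Structure and Geometry of Lie Groups*, Springer, 2012.

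[Kn] A. W. Knapp, *Lie Groups Beyond an Introduction*, 2nd ed., Birkhäuser, 2002.

[Mo] G. D. Mostow, *On maximal subgroups of real Lie groups*, Ann. of Math. 74 (1961), 503–517.

[Ne] L. Ness, *A stratification of the null cone via the moment map*, Amer. J. Math. 106 (1984), 1281–1329.

[OST] T. Otero, I. Solonenko, H. Tamaru, *Cohomogeneity one actions on symmetric spaces of mixed type*, arXiv:2606.19323.

[SS] V. Sanmartín-López, I. Solonenko, *Classification of cohomogeneity-one actions on symmetric spaces of noncompact type*, arXiv:2501.05553.

[Vi] È. B. Vinberg, *The Morozov–Borel theorem for real Lie groups*, Dokl. Akad. Nauk SSSR 141 (1961), 270–273.
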